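\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\numberwithin{equation}{section}

\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cX{{\mathcal X}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fm{{\mathfrak m}}
\newcommand\LCG{{\mathcal{LCG}}}
\newcommand\free{\mathop{\mbox{\Large$*$}}}
\DeclareMathOperator{\ci}{ci}
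\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\tr}{tr}

\title{On the existence of coproducts in the category of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine exactly which families of locally compact groups have a coproduct in the category of locally compact groups, with no restriction on the groups or on the size of the family, and we compute the component group and the characteristic index of the coproduct. In particular, two or more non-trivial almost-connected groups have a coproduct only when all of them are finite; this removes the connectedness hypothesis from a theorem of Chirvasitu. Non-discrete coproducts do exist, however: a non-trivial connected group has a coproduct with $H$ precisely when $H$ has no non-trivial finite-dimensional representations.

  We also list all coproducts in the category of second-countable locally compact groups.
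\end{abstract}

\noindent {\em Key words: locally compact group; coproduct; free product; characteristic index; totally disconnected; minimally almost periodic; representation}

\vspace{.5cm}

\noindent{MSC 2020: 22D05; 18A30; 22D12; 22E15; 20E06}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A {\it coproduct} of a family $\{G_i\}_{i\in I}$ in a category is an object $G$ with morphisms $G_i\to G$ through which every other family of morphisms $G_i\to L$ factors uniquely. For groups this is the free product. Topological groups and compact groups also have coproducts, obtained by mapping the free product into the product of a representative set of targets $L$. That construction breaks down in the category $\LCG$ of locally compact Hausdorff groups, since an infinite product of such groups is seldom locally compact.

Discrete groups still have their free product as a coproduct in $\LCG$. In the other direction, Chirvasitu \cite[Theorem 3.1]{chi-cop} proved that there is no coproduct for two or more non-trivial almost-connected groups, provided one of them is connected. That theorem does not cover, for example, two profinite groups, two copies of $O(2)$, or any family with a member that is not almost-connected. It suggests that only discrete families have coproducts. This turns out to be false, and the purpose of the present paper is to find all of the families that do.

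The answer involves the following invariants of a locally compact group $G$. Here and below, {\it representations} are continuous, real and finite-dimensional.
\begin{itemize}
\item $G^0$ is the identity component, and $\pi_0(G):=G/G^0$.
\item $\ci(G^0)$ is Iwasawa's {\it characteristic index} \cite{iw}: the dimension of $G^0/K$ for a maximal compact subgroup $K\le G^0$.
\item $\Lin(G)$ is the intersection of the kernels of all representations of $G$. We call $G$ {\it linearly trivial} if $\Lin(G)=G$.
\item $\Lambda(G):=\pi_0(G)/\Lin(\pi_0(G))$, regarded as an abstract group.
\end{itemize}
Our main result, Theorem \ref{th:main}, reads as follows.

\begin{theorem}\label{th:mainintro}
  Let $\{G_i\}_{i\in I}$ be any family of locally compact groups. Put $\Lambda_i:=\Lambda(G_i)$, and let $\Lambda$ be the free product of the $\Lambda_i$. The family has a coproduct in $\LCG$ if and only if the following three conditions hold.
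  \begin{enumerate}
  \item[\rm(A)] Whenever $\pi_0(G_i)$ is not discrete, all $G_j$ with $j\ne i$ are connected.
  \item[\rm(B)] Whenever $G_i^0\not\le\Lin(G_i)$, all $G_j$ with $j\ne i$ are linearly trivial.
  \item[\rm(C)] The sum $\sum_{i\in I}\ci(G_i^0)\,[\Lambda:\Lambda_i]$ is finite, with the convention $0\cdot\infty=0$.
  \end{enumerate}
  If $G$ is the coproduct, then $\ci(G^0)$ equals the sum in {\rm(C)} and $\pi_0(G)$ is the free product of the $\pi_0(G_i)$.
\end{theorem}

The indices in (C) are easy to read off. If at least two of the $\Lambda_j$ are non-trivial then all of the indices are infinite. Otherwise $\Lambda=\Lambda_k$ for some $k$, and $[\Lambda:\Lambda_i]$ is $1$ for $i=k$ and $|\Lambda_k|$ for $i\ne k$.

For the most familiar classes of groups the expected answer is the correct one (Corollary \ref{co:nogo}).

\begin{corollary}
  Consider a family of at least two non-trivial locally compact groups.
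  \begin{enumerate}[(a)]
  \item If all are almost-connected, there is a coproduct in $\LCG$ if and only if all are finite.
  \item If all are totally disconnected, or each is abelian or linear, there is a coproduct in $\LCG$ if and only if all are discrete.
  \end{enumerate}
\end{corollary}

On the other hand, a non-trivial connected group has a coproduct with $H$ exactly when $H$ is linearly trivial (Corollary \ref{co:conn}). For instance, the coproduct of $SL(2,\bR)$ and $SL(2,\bQ_p)$ is their direct product. Coproducts in $\LCG$ often contain non-metrizable compact subgroups, so one may also ask what happens among second-countable groups. There the coproducts can be listed (Theorem \ref{th:sc}). Recall that a group is {\it minimally almost periodic} if all of its morphisms to compact groups are trivial.

\begin{theorem}
  A family of at least two non-trivial second-countable locally compact groups has a coproduct in the category of such groups if and only if it is a countable family of one of the following types.
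  \begin{enumerate}[(1)]
  \item All members are discrete.
  \item There are two members, one connected and minimally almost periodic and the other linearly trivial.
  \item One member has an open, minimally almost periodic identity component, and the others are discrete and linearly trivial.
  \end{enumerate}
\end{theorem}

The idea that unbounded characteristic indices obstruct coproducts comes from \cite[Definition 3.4 and Proposition 3.8]{chi-cop}. We show that once (A) holds this is the only obstruction (Proposition \ref{pr:crit}), and then compute the relevant supremum exactly. In \cite{chi-cop} large indices come from large semisimple groups. Here they come from translations in affine actions, and the same construction over $\bZ$ proves that (A) is necessary.

There is some further related work.
\begin{itemize}
\item Morris and Nickolas \cite{mn} study locally compact topologies on the abstract free product itself. The coproducts found here are in general completions of quotients of that group.
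\item Reid and Wesolek \cite{rw} classify dense-image homomorphisms into totally disconnected locally compact groups. Their targets are determined up to a compact normal subgroup by the preimage of a compact open subgroup; in our existence proof the characteristic index plays a comparable role.
\item Coproducts in nearby categories are considered in \cite{hall} (finite groups) and \cite{hhr} (abelian pro-Lie groups). The subgroup $\Lin(G)$ is studied in \cite{str}.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{se:prel}

Topological groups are Hausdorff, morphisms are continuous, and $[x,y]:=xyx^{-1}y^{-1}$. A locally compact group $G$ is {\it almost-connected} if $\pi_0(G)$ is compact. A morphism is {\it proper} if preimages of compact sets are compact; proper morphisms of locally compact groups are closed maps.

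We use the following classical results.
\begin{itemize}
\item (van Dantzig \cite[\S 7]{hr}.) In a totally disconnected locally compact group the compact open subgroups form a neighborhood basis at $1$. Hence every locally compact group $G$ has an open almost-connected subgroup, and $G^0$ is the intersection of the open subgroups of $G$.
\item (Gleason--Yamabe \cite[\S 4.6]{mz}.) Every identity neighborhood of an almost-connected locally compact group contains a compact normal subgroup with Lie quotient.
\item (Iwasawa \cite[Theorem 13]{iw}, \cite[\S 4.13]{mz}.) In a connected locally compact group $M$ every compact subgroup lies in a maximal one. The maximal compact subgroups $K$ are connected and conjugate, and $M/K$ is homeomorphic to some $\bR^r$. By definition, $\ci(M):=r$.
\end{itemize}
For a closed connected normal subgroup $M_1\trianglelefteq M$ we have, by \cite[Lemma 4.10]{iw},
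\begin{equation}\label{eq:add}
  \ci(M)=\ci(M_1)+\ci(M/M_1).
\end{equation}
The intersection $W(M)$ of the maximal compact subgroups of $M$ is its largest compact normal subgroup. Dividing by a compact normal subgroup therefore does not change $\ci$, and $M/W(M)$ is a connected Lie group without non-trivial compact normal subgroups.

Representations enter the problem through the next observation.

\begin{lemma}\label{le:ad}
  Let $f:G\to L$ be a morphism of locally compact groups and $M\trianglelefteq L$ a closed connected normal subgroup. Then $f(\Lin(G))$ acts trivially on $M/W(M)$ by conjugation.
\end{lemma}
\begin{proof}
  The subgroup $W(M)$ is invariant under all topological automorphisms of $M$, so $G$ acts continuously on the connected Lie group $M/W(M)$. The induced action on the Lie algebra is a representation of $G$, and is thus trivial on $\Lin(G)$. An automorphism of a connected Lie group is determined by its differential.
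\end{proof}

\begin{lemma}\label{le:vect}
  Let $G$ be a locally compact group with $G^0\le\Lin(G)$. Then $G^0/W(G^0)$ is a vector group of dimension $\ci(G^0)$, on which $G$ acts linearly through $\Lambda(G)$.
\end{lemma}
\begin{proof}
  By Lemma \ref{le:ad} the connected Lie group $G^0/W(G^0)$ is abelian. It has no non-trivial compact subgroups, so it is a vector group. The conjugation action on it is a representation of $\pi_0(G)$, and so factors through $\Lambda(G)$.
\end{proof}

\begin{lemma}\label{le:aconn}
  A non-trivial almost-connected locally compact group $G$ is not linearly trivial. If $G^0\ne\{1\}$, then moreover $G^0\not\le\Lin(G)$.
\end{lemma}
\begin{proof}
  If $G^0$ is trivial then $G$ is profinite and has a non-trivial finite quotient. Otherwise choose a compact normal subgroup $K$ not containing $G^0$, with $G/K$ Lie. As $G/KG^0$ is profinite, $G^0$ maps onto $(G/K)^0$ and the latter has finite index. We may thus assume that $G$ is a Lie group with finitely many components. If $G^0$ is not abelian, it acts non-trivially in the adjoint representation. If it is abelian, it has a non-trivial morphism to $SO(2)$, and we induce that representation to $G$.
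\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characteristic indices and proper morphisms}\label{se:ci}

The inequality in the following statement is \cite[Theorem 2.3]{chi-cop}. We also need the case of equality. It is close to the computation in \cite[\S 2.1]{chi-ci}, which rests on Goto's analysis of dense Lie subgroups \cite{goto}. We give a short proof of both assertions.

\begin{theorem}\label{th:dense}
  Let $f:M'\to M$ be a morphism of connected locally compact groups with dense image. Then $\ci(M')\ge\ci(M)$. If equality holds, $f$ is a proper surjection.
\end{theorem}
\begin{proof}
  Choose a compact normal subgroup $C\trianglelefteq M$ with $M/C$ Lie. Since Lie groups have no small subgroups, the kernel of $M'\to M/C$ contains a compact normal subgroup $C'\trianglelefteq M'$ with $M'/C'$ Lie. Passing to $M'/C'\to M/C$ changes neither index, and if this morphism is proper then so is $f$. We can therefore assume that both groups are Lie.

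  Fix maximal compact subgroups $K'\le M'$ and $K\le M$ with $f(K')\le K$. Let $\fm$ and $\fk$ be the Lie algebras of $M$ and $K$, and let $\fh\le\fm$ be the image of the differential of $f$. The subalgebra $\fh$ is invariant under the adjoint action of the dense subgroup $f(M')$, so it is an ideal. It follows that $f(M')$ acts trivially on $\fm/\fh$. By density so does $M$, and hence $[\fm,\fm]\le\fh$.

  We claim that $\fh+\fk=\fm$. A linear functional on $\fm$ vanishing on $\fh+\fk$ is a Lie algebra morphism, so it integrates to a morphism $\chi:\widetilde M\to\bR$ on the universal cover. The preimage of $K$ in $\widetilde M$ is connected because $M/K$ is simply connected, so $\chi$ vanishes on that preimage and descends to $M$. There it vanishes on the dense subgroup $f(M')$. Thus $\chi=0$, proving the claim.

  Since $f(M')$ is normal, $f(M')K$ is a subgroup of $M$. It is open by the claim, so it equals $M$. Thus $M'$ acts transitively on $M/K$, and
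  \begin{equation*}
    M'/S\cong M/K,\qquad\text{where } S:=f^{-1}(K)\ge K'.
  \end{equation*}
  Counting dimensions gives $\ci(M')-\ci(M)=\dim S-\dim K'\ge0$. The group $S$ is connected, again because $M/K$ is simply connected, so equality forces $S=K'$. In that case the composition $M'\to M\to M/K$ is proper, and hence so is $f$. Its image is then closed as well as dense.
\end{proof}

The next remark extends properness to disconnected groups.

\begin{lemma}\label{le:proper}
  Let $f:L'\to L$ be a morphism of locally compact groups which induces a topological isomorphism $\pi_0(L')\cong\pi_0(L)$ and a proper surjection $(L')^0\to L^0$. Then $f$ is a proper surjection.
\end{lemma}
\begin{proof}
  Surjectivity is clear. Let $C\subseteq L$ be compact. The image of $f^{-1}(C)$ in $\pi_0(L')$ lies in a compact set, so $f^{-1}(C)\subseteq C'(L')^0$ for some compact $C'\subseteq L'$. The closed set $f^{-1}(C)$ is then contained in
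  \begin{equation*}
    C'\cdot\left((L')^0\cap f^{-1}\left(f(C')^{-1}C\right)\right),
  \end{equation*}
  which is compact by hypothesis.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coproducts of locally compact groups}\label{se:main}

Fix a family $\cG=\{G_i\}_{i\in I}$ of locally compact groups, put $\Lambda_i:=\Lambda(G_i)$, and consider the abstract free products and surjections
\begin{equation*}
  F:=\free_{i\in I}G_i\quad\longrightarrow\quad\Pi:=\free_{i\in I}\pi_0(G_i)\quad\longrightarrow\quad\Lambda:=\free_{i\in I}\Lambda_i.
\end{equation*}
The kernel $N$ of the first map $\pi:F\to\Pi$ is generated by the conjugates of the $G_i^0$. Set
\begin{equation*}
  s(\cG):=\sum_{i\in I}\ci(G_i^0)\,[\Lambda:\Lambda_i]\in\bZ_{\ge0}\cup\{\infty\}.
\end{equation*}
The labels (A), (B) and (C) always refer to the conditions in Theorem \ref{th:mainintro}; thus (C) says that $s(\cG)<\infty$.

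\begin{theorem}\label{th:main}
  The family $\cG$ has a coproduct $G$ in $\LCG$ if and only if it satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}. In that case $\ci(G^0)=s(\cG)$ and $\pi_0(G)\cong\Pi$.
\end{theorem}

The proof is assembled from several propositions. We start with some terminology.

\begin{definition}\label{def:cocone}
  A {\it cocone} is a homomorphism $\varphi$ from $F$ to a locally compact group which is continuous on each $G_i$. We write
  \begin{equation*}
    L_\varphi:=\overline{\varphi(F)},\qquad M_\varphi:=\overline{\varphi(N)},\qquad c(\cG):=\sup_{\varphi}\ \ci(M_\varphi).
  \end{equation*}
  The last expression makes sense because $M_\varphi$ is a closed connected normal subgroup of $L_\varphi$. For two cocones, $(\varphi,\psi)$ denotes the resulting cocone $F\to L_\varphi\times L_\psi$.
\end{definition}

A coproduct is a cocone $\iota:F\to G$ through which every cocone factors by a unique morphism. It has dense image: we obtain a morphism $G\to L_\iota$, and its composition with the inclusion $L_\iota\le G$ is the identity by uniqueness. Conversely, factorizations through a cocone with dense image are automatically unique.

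Several of our cocones come from the following variant of the classical Magnus embedding.

\begin{definition}\label{def:twist}
  Let $i\ne j$, let $G_i\times G_j$ act continuously by automorphisms on a locally compact abelian group $A$, and let $a\in A$. The {\it twisted cocone} $\tau:F\to A\rtimes(G_i\times G_j)$ is given by
  \begin{equation*}
    \tau(g):=(0,g)\quad(g\in G_i),\qquad \tau(h):=(a-ha,h)\quad(h\in G_j),
  \end{equation*}
  and is trivial on the other members of $\cG$. In other words, $G_j$ has been conjugated by $a$.
\end{definition}

For $g\in G_i$ and $h\in G_j$ we have $\tau(ghg^{-1})=(g(a-ha),h)$, and therefore
\begin{equation}\label{eq:comm}
  \tau([g,h])=(g-1)(1-h)a\in A.
\end{equation}

\begin{proposition}\label{pr:a}
  If $\cG$ has a coproduct in $\LCG$ then it satisfies {\rm(A)}.
\end{proposition}
\begin{proof}
  Let $\iota:F\to G$ be the coproduct and $O\le G$ an open almost-connected subgroup. Suppose that $G_i^0$ is not open in $G_i$, and that there is an element $h\in G_j\setminus G_j^0$ for some $j\ne i$. The set of $g\in G_i$ with $\iota([g,h])\in O$ is a neighborhood of $1$, so it contains some $g\notin G_i^0$. Choose open subgroups $U\le G_i$ and $U'\le G_j$ with $g\notin U$ and $h\notin U'$.

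  Let $A$ be the discrete free abelian group on the set $G_i/U\times G_j/U'$, and let $a$ be the basis element $(U,U')$. The permutation action on $A$ is continuous and trivial on the identity components. The twisted cocone thus induces a morphism
  \begin{equation*}
    f:G\to A\rtimes\left(\pi_0(G_i)\times\pi_0(G_j)\right).
  \end{equation*}
  The target is totally disconnected, so $f(O)$ is a compact subgroup. It meets the closed, discrete, torsion-free subgroup $A$ trivially. But by \eqref{eq:comm} it contains $(g-1)(1-h)a$, which is a signed sum of four distinct basis elements. This is a contradiction.
\end{proof}

If (A) holds, then either all $\pi_0(G_i)$ are discrete, and we give $\Pi$ the discrete topology, or $\Pi=\pi_0(G_k)$ for a single $k$, and we give it the topology of that group. In both cases $\Pi$ is totally disconnected and locally compact, $\pi$ is a cocone, and a homomorphism defined on $\Pi$ is continuous as soon as it is continuous on each $\pi_0(G_i)$.

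\begin{proposition}\label{pr:crit}
  Assume {\rm(A)}. Then $\cG$ has a coproduct $G$ in $\LCG$ if and only if $c(\cG)<\infty$. In that case
  \begin{itemize}
  \item $\pi_0(G)\cong\Pi$ and $\ci(G^0)=c(\cG)$;
  \item for every cocone $\varphi$ with $\ci(M_\varphi)=c(\cG)$, the morphism $G\to L_{(\varphi,\pi)}$ is a proper surjection.
  \end{itemize}
\end{proposition}
\begin{proof}
  {\bf Step 1: component groups.} Let $\psi=(\varphi,\pi)$ for a cocone $\varphi$. The second projection induces a morphism $L_\psi/M_\psi\to\Pi$. Conversely, the cocone $F\to L_\psi/M_\psi$ kills $N$, so it induces a morphism $\Pi\to L_\psi/M_\psi$. The two are mutually inverse on the dense images of $F$, and hence everywhere. As $M_\psi$ is connected and $\Pi$ is totally disconnected,
  \begin{equation}\label{eq:comp}
    L_\psi^0=M_\psi\quad\text{and}\quad\pi_0(L_\psi)\cong\Pi.
  \end{equation}

  {\bf Step 2: necessity.} Let $\iota:F\to G$ be a coproduct. For every cocone $\varphi$, the morphism $G\to L_\varphi$ restricts to a morphism $M_\iota\to M_\varphi$ with dense image. Theorem \ref{th:dense} gives $c(\cG)=\ci(M_\iota)<\infty$. Moreover $L_{(\iota,\pi)}$ is the graph of the morphism $G\to\Pi$, and so is isomorphic to $G$. By \eqref{eq:comp}, $G^0=M_\iota$ and $\pi_0(G)\cong\Pi$.

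  {\bf Step 3: sufficiency.} Suppose $c(\cG)<\infty$, let $\varphi$ be any cocone attaining the supremum, and put $\psi:=(\varphi,\pi)$. For every cocone $\chi$ the projections
  \begin{equation*}
    M_{(\chi,\psi)}\to M_\psi\to M_\varphi
  \end{equation*}
  have dense images. By Theorem \ref{th:dense} and maximality, all three groups have index $c(\cG)$, and the first projection is a proper surjection. Step 1 applies to both $\psi$ and $(\chi,\psi)=((\chi,\varphi),\pi)$. Lemma \ref{le:proper} therefore shows that the projection
  \begin{equation*}
    p_\chi:L_{(\chi,\psi)}\to L_\psi
  \end{equation*}
  is proper.

  A Hausdorff space with a dense subset of cardinality at most $|F|$ has at most $2^{2^{|F|}}$ points. Hence there is a set $\cX$ of representatives for the isomorphism classes of cocones with dense image. Let $G$ be the closure of the diagonal image of $F$ in
  \begin{equation*}
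    L_\psi\times\prod_{\chi\in\cX}L_\chi.
  \end{equation*}
  Given a compact set $C\subseteq L_\psi$, let $C_\chi\subseteq L_\chi$ be the projection of the compact set $p_\chi^{-1}(C)$. The $(\chi,\psi)$-coordinates of any point of $G$ lie in $L_{(\chi,\psi)}$. The preimage of $C$ in $G$ is thus a closed subset of $C\times\prod_\chi C_\chi$, and is compact by Tychonoff's theorem. It follows that $G$ is locally compact and that $G\to L_\psi$ is proper, hence also onto.

  The cocone $F\to G$ has dense image, and every cocone factors through it by way of a coordinate projection. It is therefore a coproduct.
\end{proof}

It remains to compute $c(\cG)$. The following lemma turns large orbits into large linear spans.

\begin{lemma}\label{le:interp}
  Let $V$ be a representation of a topological group $H$, and let $v_1,\dots,v_n\in V$ be distinct. There are a representation $\widehat V$ of $H$ and an equivariant, not necessarily linear, map $\theta:V\to\widehat V$ such that the $\theta(v_k)$ are linearly independent.
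\end{lemma}
\begin{proof}
  Let $\widehat V$ be the dual of the space of polynomial functions on $V$ of degree less than $n$, and let $\theta(v)$ be evaluation at $v$. For each $k$, a suitable product of $n-1$ affine functions vanishes at all $v_l$ with $l\ne k$ but not at $v_k$.
\end{proof}

\begin{proposition}\label{pr:b}
  If {\rm(B)} fails then $c(\cG)=\infty$.
\end{proposition}
\begin{proof}
  There are $i\ne j$ such that $G_i^0$ acts non-trivially in some representation of $G_i$, and $G_j$ has a representation $V'$ with $hv'\ne v'$ for some $h\in G_j$ and $v'\in V'$.

  An orbit of $G_i^0$ with more than one point is infinite, being connected. Given $n$, Lemma \ref{le:interp} thus provides a representation $V$ of $G_i$, a vector $v\in V$ and elements $g_1,\dots,g_n\in G_i^0$ such that $v,g_1v,\dots,g_nv$ are linearly independent.

  Let $\tau$ be the twisted cocone for $A:=V\otimes V'$ and $a:=v\otimes v'$. For $g\in G_i^0$ we have $[g,h]\in N$. By \eqref{eq:comm}, the closed subgroup $M_\tau\cap A$ of $A$ contains the connected set
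  \begin{equation*}
    \left\{(gv-v)\otimes(v'-hv')\ \middle|\ g\in G_i^0\right\},
  \end{equation*}
  which passes through $0$. The identity component of $M_\tau\cap A$ is therefore a linear subspace of dimension at least $n$. It is closed and normal in $M_\tau$, so $\ci(M_\tau)\ge n$ by \eqref{eq:add}.
\end{proof}

\begin{proposition}\label{pr:upper}
  If {\rm(B)} holds then $c(\cG)\le s(\cG)$.
\end{proposition}
\begin{proof}
  Let $\varphi$ be a cocone and $M:=M_\varphi$. After dividing $L_\varphi$ by $W(M)$, we may assume that $M$ is a Lie group with $W(M)=\{1\}$. The identity component $Z$ of the center of $M$ is then a vector group. Conjugation makes $Z$ a representation of each $G_j$. This representation is trivial on $G_j^0$, because $\varphi(G_j^0)\le M$, and so it factors through $\Lambda_j$. Thus $F$ acts on $Z$ through $\Lambda$.

  Let $J$ be the set of those $j$ with $G_j^0\le\Lin(G_j)$. For $j\in J$, Lemma \ref{le:ad} shows that $\varphi(G_j^0)$ is central in $M$. Its closure $Z_j$ is therefore a $\Lambda_j$-invariant linear subspace of $Z$, and $\dim Z_j\le\ci(G_j^0)$ by Theorem \ref{th:dense}. Let $Z'$ be the sum of all $\Lambda$-translates of the $Z_j$, $j\in J$. Since $Z_j$ has at most $[\Lambda:\Lambda_j]$ translates,
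  \begin{equation}\label{eq:zdim}
    \dim Z'\le\sum_{j\in J}\ci(G_j^0)\,[\Lambda:\Lambda_j].
  \end{equation}
  If $J=I$ then $M=Z'$, and we are done.

  Otherwise pick $k\notin J$. By (B), all $G_j$ with $j\ne k$ are linearly trivial. Hence $J=I\setminus\{k\}$, and by Lemma \ref{le:ad} these groups centralize $M$. It follows that $\varphi(G_k^0)$ is normalized by all of $\varphi(F)$, so that $\varphi(N)\le\varphi(G_k^0)Z'$. The morphism
  \begin{equation*}
    G_k^0\times Z'\ni(x,z)\longmapsto\varphi(x)z\in M
  \end{equation*}
  thus has dense image. Theorem \ref{th:dense} and \eqref{eq:zdim} give $\ci(M)\le\ci(G_k^0)+\dim Z'\le s(\cG)$.
\end{proof}

For the opposite inequality we need enough representations of $\Lambda$, regarded as a discrete group.

\begin{lemma}\label{le:orbit}
  Let $i\in I$ and let $n\le[\Lambda:\Lambda_i]$ be a positive integer. Then $\Lambda$ has a representation $Q$ of dimension at least $n$ which is spanned by the orbit of a $\Lambda_i$-fixed vector $q$.
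\end{lemma}
\begin{proof}
  By Lemma \ref{le:interp} it suffices to find, in some representation, a $\Lambda_i$-fixed vector whose orbit has at least $n$ points. This is trivial if $\Lambda=\Lambda_i$, so assume otherwise. Note that the representations of each $\Lambda_j$ separate its points, by definition.

  If only one of the $\Lambda_j$ is non-trivial, then it equals $\Lambda$, and $\Lambda_i=\{1\}$. Choose a representation $V$ separating $n$ elements of $\Lambda$. The identity in $\mathrm{End}(V)$, with $\Lambda$ acting by left multiplication, is a vector as required.

  Otherwise there are $j\ne k$ with $\Lambda_j$ and $\Lambda_k$ non-trivial, and we may take $k\ne i$. Choose representations $V$ of $\Lambda_j$ and $V'$ of $\Lambda_k$ with non-fixed vectors $v$ and $v'$. Applying Definition \ref{def:twist} to the family of discrete groups $\{\Lambda_l\}$, with $A:=V\otimes V'$ and $a:=v\otimes v'$, we obtain an affine action of $\Lambda$ on $A$ in which all free factors except $\Lambda_k$ fix the origin. By \eqref{eq:comm} some commutator acts as a non-zero translation, so the origin has an infinite orbit. Finally, extend the affine action on $A\times\{1\}$ to a linear action on $A\oplus\bR$.
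\end{proof}

\begin{proposition}\label{pr:lower}
  If {\rm(A)} and {\rm(B)} hold then $c(\cG)\ge s(\cG)$.
\end{proposition}
\begin{proof}
  {\bf Step 1: reduction to a single summand.} It suffices to construct, for each $i\in I$ and each positive integer $n_i\le[\Lambda:\Lambda_i]$, a cocone $\varphi_i$ which kills all $G_j^0$ with $j\ne i$ and satisfies
  \begin{equation}\label{eq:single}
    \ci(M_{\varphi_i})\ge n_i\ci(G_i^0).
  \end{equation}
  Indeed, let $J\subseteq I$ be finite and $\varphi:=(\varphi_i)_{i\in J}$. The normal closure of $G_i^0$ in $F$ is mapped onto $\varphi_i(N)$ by $\varphi_i$, and is killed by the other $\varphi_j$. Hence $M_\varphi=\prod_{i\in J}M_{\varphi_i}$, and $c(\cG)\ge\sum_{i\in J}n_i\ci(G_i^0)$. The supremum of these sums is $s(\cG)$.

  If $\Lambda=\Lambda_i$ or $G_i^0=\{1\}$, the retraction $F\to G_i$ can serve as $\varphi_i$. Assume from now on that neither is the case. Some $\Lambda_j$ with $j\ne i$ is then non-trivial, so $G_j$ is neither connected nor linearly trivial. By (B) we have $G_i^0\le\Lin(G_i)$, and so $G_i$ is disconnected by Lemma \ref{le:aconn}. Since two members of $\cG$ are disconnected, (A) shows that every member has an open identity component.

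  {\bf Step 2: a module.} By Lemma \ref{le:vect}, $E:=G_i^0/W(G_i^0)$ is a representation of $\Lambda_i$ of dimension $\ci(G_i^0)$. Let $\Lambda$ act on it through the retraction $\Lambda\to\Lambda_i$, whose kernel we call $\Lambda'$. Take $Q$ and $q$ from Lemma \ref{le:orbit} with $n=n_i$, and put
  \begin{equation*}
    V:=E\otimes Q,\qquad u:G_i^0\to V,\quad u(x):=\overline{x}\otimes q,
  \end{equation*}
  where $\overline x$ is the image of $x$ in $E$. The morphism $u$ is $G_i$-equivariant because $\Lambda_i$ fixes $q$. The group $\Lambda'$ acts trivially on $E$, and $\Lambda'q=\Lambda q$ spans $Q$. Hence $V$ is the sum of the $\Lambda$-translates of the subspace $u(G_i^0)=E\otimes q$.

  {\bf Step 3: the cocone.} As $G_i^0$ acts trivially on $V$ and $u$ is equivariant,
  \begin{equation*}
    D:=\{(-u(x),x)\ |\ x\in G_i^0\}
  \end{equation*}
  is a normal subgroup of $V\rtimes G_i$. It meets $V$ trivially, so we can form the amalgamated free product
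  \begin{equation*}
    L:=\big((V\rtimes G_i)/D\big)\ *_V\ \Big(V\rtimes\free_{j\ne i}\pi_0(G_j)\Big).
  \end{equation*}
  The subgroup $V$ is normal in $L$, and $L$ acts on it by linear maps. Thus $L$ has a locally compact group topology in which $V$, with its usual topology, is open.

  Let $\varphi_i:F\to L$ be the natural homomorphism. It agrees with $u$ on $G_i^0$ and is trivial on the other $G_j^0$. All of these subgroups are open, so $\varphi_i$ is a cocone. By Step 2 we have $M_{\varphi_i}=V$, which gives \eqref{eq:single}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Suppose there is a coproduct. Then (A) holds by Proposition \ref{pr:a}, so $c(\cG)<\infty$ by Proposition \ref{pr:crit}, and (B) holds by Proposition \ref{pr:b}. We may therefore assume (A) and (B) in both directions. Propositions \ref{pr:upper} and \ref{pr:lower} then give $c(\cG)=s(\cG)$, and the theorem follows from Proposition \ref{pr:crit}.
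\end{proof}

The proof also identifies the coproduct up to a compact normal subgroup. When $s(\cG)$ is finite, the cocone $\varphi$ constructed in Proposition \ref{pr:lower} can be chosen to attain it, and then $G\to L_{(\varphi,\pi)}$ is a proper surjection.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Consequences and examples}

The first consequence contains \cite[Theorem 3.1]{chi-cop}. Note that $\Lin(G)=\{1\}$ for all abelian, compact or linear locally compact groups.

\begin{corollary}\label{co:nogo}
  Let $\cG$ consist of at least two groups, all non-trivial. Suppose that either
  \begin{enumerate}[(a)]
  \item each $G_i$ is almost-connected or has $\Lin(G_i)=\{1\}$; or
  \item each $G_i$ is totally disconnected.
  \end{enumerate}
  Then $\cG$ has a coproduct in $\LCG$ if and only if all $G_i$ are discrete.
\end{corollary}
\begin{proof}
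  Discrete families satisfy (A), (B) and (C). Conversely, suppose there is a coproduct. In case (a), using Lemma \ref{le:aconn}, no member is linearly trivial, and $G_i^0\le\Lin(G_i)$ only if $G_i^0=\{1\}$. So (B) places us in case (b). There no member is connected, so (A) forces all of them to be discrete.
\end{proof}

\begin{corollary}\label{co:conn}
  Let $S$ and $H$ be locally compact groups, with $S$ connected and non-trivial. They have a coproduct in $\LCG$ if and only if $H$ is linearly trivial. The coproduct then maps onto $S\times H$ with compact kernel.
\end{corollary}
\begin{proof}
  Condition (A) always holds here, and by Lemma \ref{le:aconn} condition (B) holds exactly when $H$ is linearly trivial. In that case $\Lambda$ is trivial, so $s(\cG)=\ci(S)+\ci(H^0)$. This value is attained by the cocone $F\to S\times H$, through which $\pi$ factors. The last assertion follows from Proposition \ref{pr:crit}.
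\end{proof}

The pair $\{\bZ_p,\bZ/2\}$ violates only (A), and $\{\bS^1,\bZ/2\}$ violates only (B). The next example shows that (C) cannot be dropped either.

\begin{example}\label{ex:b}
  Let $T$ be the discrete group of finitely supported even permutations of $\bN$. It is simple and contains $(\bZ/3)^m$ for all $m$, so it is linearly trivial. It acts on the discrete group $U$ of finitely supported rational sequences with sum zero, preserving the standard inner product. Give $\bR\times U\times U$ the Heisenberg multiplication
  \begin{equation*}
    (r,x,y)(r',x',y'):=(r+r'+\langle x,y'\rangle,\ x+x',\ y+y'),
  \end{equation*}
  and put $B:=(\bR\times U\times U)\rtimes T$. This is a Lie group with central identity component $B^0=\bR$.

  The closed normal subgroup $\Lin(B)$ contains $T$. It then contains both copies of $U$, since $U$ is generated by the elements $tx-x$ with $t\in T$ and $x\in U$. Commutators of the two copies give $\bQ\le\bR$, which is dense. Hence $B$ is linearly trivial. All of the following families satisfy (A) and (B).
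  \begin{itemize}
  \item $\{B,\bZ/n\}$ has a coproduct, whose identity component has characteristic index $n$.
  \item $\{B,\bZ\}$ has no coproduct.
  \item $\{B,\bZ/2,\bZ/2\}$ has no coproduct, although any two of its members have one.
  \item A family of copies of $B$ has a coproduct exactly when the family is finite, whereas every family of copies of $B/\bZ$ (for $\bZ\le\bR=B^0$) has one.
  \end{itemize}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coproducts of second-countable groups}\label{se:sc}

We keep the notation of Section \ref{se:main}, and write $\LCG_{sc}$ for the full subcategory of second-countable groups.

\begin{theorem}\label{th:sc}
  Let $\cG$ be a family of at least two groups in $\LCG_{sc}$, all non-trivial. It has a coproduct in $\LCG_{sc}$ if and only if $I$ is countable and one of the following holds.
  \begin{enumerate}[(1)]
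  \item All $G_i$ are discrete. The coproduct is the discrete group $F$.
  \item $\cG=\{S,H\}$, where $S$ is connected and minimally almost periodic and $H$ is linearly trivial. The coproduct is $S\times H$.
  \item For some $k$ the group $G_k^0$ is open in $G_k$ and minimally almost periodic, and all $G_j$ with $j\ne k$ are discrete and linearly trivial. The coproduct is
    \begin{equation*}
      G_k\ *_{G_k^0}\ \Big(G_k^0\times\free_{j\ne k}G_j\Big),
    \end{equation*}
    with $G_k^0$ as an open normal subgroup.
  \end{enumerate}
  In each case this is also the coproduct in $\LCG$.
\end{theorem}

Existence rests on an automatic commutation property.

\begin{lemma}\label{le:commute}
  Let $\alpha:S\to L$ and $\beta:H\to L$ be morphisms of locally compact groups, with $S$ connected and minimally almost periodic and $H$ linearly trivial. Then $\alpha(S)$ and $\beta(H)$ commute.
\end{lemma}
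\begin{proof}
  Let $W:=W(L^0)$, and let $C$ be its centralizer in $L^0$. A connected group is the product of any compact normal subgroup and the centralizer of that subgroup \cite[Theorem 2]{iw}. Thus $L^0/C$ is compact, and so $\alpha(S)\le C$.

  Fix $y\in\beta(H)$. By Lemma \ref{le:ad}, $w(x):=[y,\alpha(x)]$ lies in $W$ for all $x\in S$. Moreover
  \begin{equation*}
    w(xx')=w(x)\,\alpha(x)w(x')\alpha(x)^{-1}=w(x)w(x').
  \end{equation*}
  So $w$ is a morphism from $S$ to a compact group, and is therefore trivial.
\end{proof}

The lemma applies to $S=SL(2,\bR)$ and $H=SL(2,\bQ_p)$, as announced in the Introduction. The first group has no non-trivial finite-dimensional unitary representations. Every representation of the second has an open kernel, and it has no proper open normal subgroups.

The remaining families are excluded by the size of their coproducts in $\LCG$.

\begin{proposition}\label{pr:big}
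  Let $\iota:F\to G$ be a coproduct of $\cG$ in $\LCG$. Suppose that for some $i\ne j$ the group $G_i^0$ is not minimally almost periodic and $G_j$ is not connected. Then $W:=W(G^0)$ is not metrizable.
\end{proposition}
\begin{proof}
  By the Peter--Weyl theorem there is a non-trivial morphism $\alpha:G_i^0\to K:=\mathrm{U}(n)$. After adding a trivial summand, we may assume that $\alpha(x)$ is non-scalar for some $x\in G_i^0$. Choose a proper open subgroup $U<G_j$ and $h\in G_j\setminus U$, and put
  \begin{equation*}
    w:=\iota\left([x,hxh^{-1}]\right)\in G^0.
  \end{equation*}
  By (B), either $x\in\Lin(G_i)$ or $h\in\Lin(G_j)$. By Lemma \ref{le:ad} one of the two acts trivially on $G^0/W$, and in either case $w\in W$.

  By (A) the group $\Gamma:=\pi_0(G_i)$ is discrete. The group $\Gamma\times\pi_0(G_j)$ acts with open stabilizers on $X:=\Gamma\times G_j/U$, and hence continuously on the compact group $K^X=(K^{G_j/U})^\Gamma$. Put
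  \begin{equation*}
    L:=K^X\rtimes\left(\Gamma\times\pi_0(G_j)\right).
  \end{equation*}
  For $t\in K$, let $\gamma_t:G_i^0\to K^{G_j/U}$ be the morphism whose coordinate at $U$ is $\alpha$, whose coordinate at $h^{-1}U$ is $t\alpha t^{-1}$, and whose other coordinates are trivial. Choose a set-theoretic section $r:\Gamma\to G_i$ with $r(1)=1$, and write $\overline g$ for the image of $g\in G_i$ in $\Gamma$. The Krasner--Kaloujnine formula
  \begin{equation*}
    g\longmapsto(f_g,\overline g),\qquad f_g(y):=\gamma_t\left(r(y)^{-1}\,g\,r(\overline g^{-1}y)\right)\quad(y\in\Gamma)
  \end{equation*}
  defines a homomorphism $G_i\to L$. It is continuous on the open subgroup $G_i^0$, hence everywhere. Together with $G_j\to\pi_0(G_j)\le L$ and the trivial morphisms on the other members, it induces a morphism $G\to L$.

  That morphism sends $G^0$ into $K^X$. Evaluating at $(1,U)\in X$, we obtain $\sigma_t:G^0\to K$ with $\sigma_t(\iota(x))=\alpha(x)$ and $\sigma_t(\iota(hxh^{-1}))=t\alpha(x)t^{-1}$. Therefore
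  \begin{equation*}
    \tr\sigma_t(w)=\tr\left[\alpha(x),t\alpha(x)t^{-1}\right].
  \end{equation*}
  This is a continuous function of $t$ on the connected group $K$, and it equals $n$ exactly when $\alpha(x)$ and $t\alpha(x)t^{-1}$ commute. They do for $t=1$. They do not when $t$ is the rotation by $\pi/4$ in the plane of two orthonormal eigenvectors of $\alpha(x)$ with different eigenvalues. So the function takes uncountably many values, and the $\sigma_t|_W$ include uncountably many inequivalent finite-dimensional unitary representations. A compact metrizable group has only countably many.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sc}]
  {\bf Sufficiency.} The groups in the statement are second-countable when $I$ is countable, so it is enough to show that they are coproducts in $\LCG$. Case (1) is clear, and (2) follows from Lemma \ref{le:commute}. In case (3), the displayed group is the quotient of $F$ by the relations making $G_k^0$ commute with all $G_j$, $j\ne k$. Every cocone respects these relations by Lemma \ref{le:commute}. The induced homomorphism is continuous because it is continuous on the open subgroup $G_k^0$.

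  {\bf Comparing the two categories.} Let $\iota:F\to G$ be a coproduct in $\LCG_{sc}$. As before, $\iota(F)$ is dense. By second countability, the members of some countable subfamily already generate a dense subgroup. If $G_j$ lay outside that subfamily, the surjection $G\to G_j$ induced by the retraction $F\to G_j$ would kill a dense subgroup. Hence $I$ is countable.

  For any cocone $\varphi$ the group $L_\varphi$ is now separable, and so $\sigma$-compact. By the Kakutani--Kodaira theorem \cite[\S 2.B]{ch}, it has arbitrarily small compact normal subgroups $C$ with $L_\varphi/C$ second-countable, and so it is the inverse limit of these quotients. The morphisms $G\to L_\varphi/C$ are compatible by uniqueness, and they combine to a morphism $G\to L_\varphi$. Thus $G$ is also a coproduct in $\LCG$.

  {\bf Necessity.} We now know that (A) and (B) hold. By Proposition \ref{pr:big}, $G_i^0$ is minimally almost periodic whenever some other member is disconnected.

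  If one member is connected, then by (B) and Lemma \ref{le:aconn} the others are linearly trivial and disconnected. When $|I|=2$ this is case (2). In all remaining situations at least two members are disconnected, so every $G_i^0$ is open and minimally almost periodic.

  For such a group, $G_i^0\le\Lin(G_i)$ implies $G_i^0=\{1\}$. Indeed, the vector group $G_i^0/W(G_i^0)$ of Lemma \ref{le:vect} is minimally almost periodic, hence trivial; so $G_i^0$ is compact, hence trivial as well. If all $G_i^0$ are trivial, we are in case (1). If $G_k^0\ne\{1\}$ then $G_k^0\not\le\Lin(G_k)$, so the other members are linearly trivial by (B). By the implication just proved they are discrete, and we are in case (3).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
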